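\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}

\title[A short proof of optimal $L^2$ extension]
{A short proof of the optimal $L^2$ extension theorem on weakly pseudoconvex K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Zhou and Zhu on optimal $L^2$ extension from subvarieties of weakly pseudoconvex K\"ahler manifolds. It covers singular metrics on line bundles and smooth metrics on vector bundles. The main tool is a twisted $L^2$ estimate whose error term does not involve the supremum of the twist factor. With it, the strong openness theorem, limit theorems for singular weights and the Stein case of the theorem are no longer needed.
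\end{abstract}

\maketitle

\section{Introduction and main results}\label{s:intro}

Ohsawa and Takegoshi \cite{OT} showed that holomorphic functions can be extended from a hyperplane section of a bounded pseudoconvex domain with control of their weighted $L^2$ norms. The optimal constants were found by B\l ocki \cite{Blocki} and by Guan and Zhou \cite{GZa}. On pseudoconvex domains, short proofs are available \cite{Chen,BL}.

The K\"ahler case is harder, because a singular metric cannot be smoothed there without losing some positivity. It was studied by Yi \cite{Yi}, Cao \cite{Cao}, Demailly \cite{Dem16}, and Zhou and Zhu \cite{ZZ18}. In \cite{ZZ20}, Zhou and Zhu obtained the optimal estimate for singular metrics and for subvarieties cut out by a log canonical weight.

The purpose of this paper is to give a simpler proof of the main theorem of \cite{ZZ20}, in its full generality. We first fix the terminology, which comes from \cite{Dem16,GZa,ZZ20}.

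\begin{definition}
A function on a complex manifold $X$ is \emph{quasi-psh} if locally it differs from a plurisubharmonic function by a smooth one. Such a function $\psi$ has \emph{neat analytic singularities} if locally $\psi-c\log\sum_j|g_j|^2$ is smooth, for some $c\geq0$ and finitely many holomorphic functions $g_j$. The ideal sheaf $\mathcal I(\psi)$ consists of the holomorphic germs $g$ for which $|g|^2e^{-\psi}$ is locally integrable. We call $\psi$ \emph{log canonical} along $Y=V(\mathcal I(\psi))$ if $e^{-(1-\varepsilon)\psi}$ is integrable near each point of $Y$ for all $\varepsilon\in(0,1)$.
\end{definition}

\begin{definition}\label{d:measure}
Let $\psi$ be as above, let $Y^0=Y_{\rm reg}$, and let $dV_{X,\omega}=\omega^n/n!$ be the volume form of a K\"ahler metric $\omega$. The \emph{Ohsawa measure} on $Y^0$ is given by
\[\int_{Y^0}g\,dV_{X,\omega}[\psi]=\varlimsup_{t\to-\infty}\int_{\{t<\psi<t+1\}}\widetilde g\,e^{-\psi}dV_{X,\omega}.\]
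Here $0\leq g\in C_c(Y^0)$, and $0\leq\widetilde g\in C_c(X)$ is an extension of $g$ whose support avoids $Y_{\rm sing}$.
\end{definition}

\begin{definition}
Let $\alpha_0\in(-\infty,+\infty]$ and $\alpha_1\in[0,+\infty)$, and let $R$ be a positive smooth function on $(-\infty,\alpha_0]\cap\mathbb R$. If $\alpha_0=+\infty$, put $R(\alpha_0)=\varliminf_{t\to+\infty}R(t)$ and require this to lie in $(0,+\infty]$. Set
\[\widetilde G(t)=\frac{\alpha_1}{R(\alpha_0)}+\int_t^{\alpha_0}\frac{ds}{R(s)},\qquad
\widetilde Q(t)=\frac{\alpha_1^2}{R(\alpha_0)}+\int_t^{\alpha_0}\widetilde G(s)\,ds,\qquad
\widetilde\chi=\frac{\widetilde Q}{\widetilde G}.\]
We write $R\in\mathfrak R_{\alpha_0,\alpha_1}$ if $R$ is decreasing and $e^tR(t)$ is bounded near $-\infty$, the integral $C_R=\int_{-\infty}^{\alpha_0}ds/R(s)$ is finite, and $\widetilde Q<R\,\widetilde G^2$ on $(-\infty,\alpha_0)$.
\end{definition}

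\begin{thm}[Zhou--Zhu \cite{ZZ20}]\label{t:main}
Let $(X,\omega)$ be a weakly pseudoconvex K\"ahler manifold of dimension $n$, and let $R\in\mathfrak R_{\alpha_0,\alpha_1}$. Let $\psi$ be a quasi-psh function on $X$ with neat analytic singularities which is log canonical along $Y=V(\mathcal I(\psi))$. Let $(E,h)$ be either a holomorphic line bundle with a singular Hermitian metric whose local weights are quasi-psh, or a holomorphic vector bundle with a smooth Hermitian metric. Suppose that, for some continuous function $\alpha<\alpha_0$ on $X$,
\begin{enumerate}
\item[$(i)$] $\ii\Theta_h+\ddb\psi\geq0$ on $X\setminus\{\psi=-\infty\}$,
\item[$(ii)$] $\ii\Theta_h+\big(1+1/\widetilde\chi(\alpha)\big)\ddb\psi\geq0$ on $X\setminus\{\psi=-\infty\}$,
\item[$(iii)$] $\psi\leq\alpha$.
\end{enumerate}
Positivity is meant in the sense of currents in the first case and of Nakano in the second. Then each $f\in H^0(Y^0,(K_X\otimes E)|_{Y^0})$ with
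\[\|f\|^2:=\int_{Y^0}|f|^2_{\omega,h}\,dV_{X,\omega}[\psi]<+\infty\]
is the restriction of a section $F\in H^0(X,K_X\otimes E)$ satisfying
\begin{equation}\label{e:main}
\int_X\frac{|F|^2_{\omega,h}}{e^\psi R(\psi)}\,dV_{X,\omega}\leq\Big(\frac{\alpha_1}{R(\alpha_0)}+C_R\Big)\|f\|^2.
\end{equation}
\end{thm}

Throughout, we write $h=h_0e^{-\phi}$ with $h_0$ smooth and $\phi$ quasi-psh, taking $\phi=0$ in the vector bundle case. We put $|f|^2_{\omega,h}=0$ at the zeros of $f$. A scalar form added to a curvature form is understood to be tensored with $\mathrm{Id}_E$.

\begin{remark}
The difficulty of the theorem lies in the interaction of two limits. One cuts off an extension of $f$ at the level $\psi=t\to-\infty$, using a twist factor $\tau$ which reaches the size $|t|$. One also regularizes $h$, with a loss $\delta\omega$ of curvature. The usual twisted estimate with error term \cite{Dem00,Dem16} then gives an error governed by $\delta\sup\tau$. So $\delta$ must tend to $0$ along with $1/|t|$, and the integrals over $\{t<\psi<t+1\}$ must in effect be controlled for $h$ itself.

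In \cite{ZZ20} this is achieved with a $t$-dependent family of local extensions. The argument uses the Stein case of the theorem \cite{GZa}, a second extension theorem, the strong openness theorem \cite{GZb} and a limit theorem for singular weights. The last two are still the tools named for this step in the recent account \cite{QZZ}. The theorems of \cite{ZZ22,QZZ,XZ} allow more general $\psi$, but they start from data given modulo $\mathcal I(\phi+\psi)$ or on a neighborhood of $Y$, rather than on $Y^0$.
\end{remark}

\begin{remark}
Our Proposition \ref{p:cone} gives an error governed by $\delta$ alone, and this separates the two limits. We first fix an approximation of $h$ with analytic singularities. On a resolution, one explicit smooth extension of $f$ then serves for all $t$. The condition $F=f$ is recovered at the end from Cauchy's formula in one variable. The deep results that we quote are Hironaka's theorem and Demailly's approximation theorem, and the only extension theorem behind them is the classical one from a point of a ball.
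\end{remark}

\begin{remark}
Much of the proof is borrowed. The auxiliary functions and the convex cut-off in Section \ref{s:proof} are those of \cite{GZa} (see also \cite{Blocki}). Solving $\db$ up to an error, and computing the Ohsawa measure on a resolution, are ideas of Demailly \cite{Dem00,Dem16}; for the latter see also \cite{Kim}. Regularizing on a resolution of $\psi$ is done in \cite{ZZ20}, following \cite{Yi}. Approximation with analytic singularities is applied to extension problems in \cite{Cao,CC}, and residues on normal crossing models are used systematically in \cite{CC,Chan}. Reading the extension property off a Cauchy kernel is in the spirit of Berndtsson \cite{Ber}, and viewing the twist as a change of metric is explained in \cite{MV}. To our knowledge, the new point is to apply the twisted estimate to a mapping cone of the Dolbeault complex. (Such cones occur in \cite{QZZ} for a different purpose, namely to compare topologies on cohomology.)
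\end{remark}

Section \ref{s:known} lists the results that we quote. Section \ref{s:key} contains the two key propositions, and Theorem \ref{t:main} is deduced from them in Section \ref{s:proof}.

\section{Known results used in the proof of Theorem \ref{t:main}}\label{s:known}

\begin{lem}[Bochner--Kodaira--Nakano; {\cite[Chapters VII and VIII]{DemBook}}]\label{l:BKN}
Let $\omega$ be a complete K\"ahler metric, and let $(E,H)$ be a holomorphic vector bundle with a smooth metric such that $\ii\Theta_H\geq-C\omega$ in the sense of Nakano. Then every $E$-valued $(n,q)$-form $\beta\in\Dom\db\cap\Dom\db^*$ satisfies
\[\|\db\beta\|^2+\|\db^*\beta\|^2\geq\int\langle[\ii\Theta_H,\Lambda]\beta,\beta\rangle\,dV_\omega.\]
\end{lem}

The lower bound on the curvature is only used to apply Fatou's lemma when $\beta$ is approximated by test forms in the graph norm.

\begin{thm}[{\cite[Proposition 3.7]{Dem92}, \cite[Theorem 3.2]{DP}}]\label{t:approx}
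Let $(M,\varpi)$ be a Hermitian manifold and let $M'\Subset M$ be open. Let $\phi$ be quasi-psh on $M$, and suppose that $\Gamma+\ddb\phi\geq0$ for a continuous real $(1,1)$-form $\Gamma$. Then there are quasi-psh functions $\phi_m$ on $M'$ and positive numbers $\delta_m\to0$ such that:
\begin{enumerate}
\item[$(1)$] $\phi\leq\phi_m\leq C$ with $C$ independent of $m$, and $\phi_m\to\phi$ pointwise;
\item[$(2)$] $\Gamma+\ddb\phi_m\geq-\delta_m\varpi$;
\item[$(3)$] there are a coherent ideal $\mathcal J_m$ and a number $\lambda_m>0$ such that $\phi_m$ is smooth outside $Z_m=V(\mathcal J_m)$, and locally $\phi_m=\lambda_m\log\sum_j|g_j|^2+O(1)$ with generators $g_j$ of $\mathcal J_m$.
\end{enumerate}
\end{thm}

\begin{remark}
The references take $M'=M$ compact. They construct $\phi_m$ by gluing Bergman approximations on finitely many small balls, $\mathcal J_m$ being the multiplier ideal of a multiple of $\phi$. As is well known, the same construction with balls covering $\overline{M'}$ gives the statement above.
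\end{remark}

\begin{lem}[{\cite[Th\'eor\`emes 1.3 and 1.5]{Dem82}}]\label{l:complete}
Let $M$ be a K\"ahler manifold, $Z\subset M$ an analytic subset, and $M'\Subset M$ a weakly pseudoconvex open set. Then $M'\setminus Z$ has a complete K\"ahler metric.
\end{lem}

\begin{lem}[{\cite[Lemme 6.9]{Dem82}}]\label{l:remove}
If $u\in L^2_{\rm loc}$ and $v\in L^1_{\rm loc}$ are forms with $\db u=v$ outside a nowhere dense analytic set, then $\db u=v$ everywhere. In particular, $L^2$ holomorphic functions extend across such a set.
\end{lem}

\begin{thm}[Hironaka \cite{Hir}; see \cite{BM}]\label{t:Hir}
Let $\mathcal J$ be a coherent ideal with nowhere dense zero set $Z$ on a K\"ahler manifold $X$, and let $X'\Subset X$ be open. There is a finite composition $\mu:M\to X'$ of blow-ups with smooth centers, biholomorphic over $X'\setminus Z$, such that $\mathcal J\mathcal O_M$ is invertible and $\mu^{-1}(Z)$ is a simple normal crossing divisor. The manifold $M$ is K\"ahler.
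\end{thm}

\begin{remark}\label{r:neat}
Theorem \ref{t:Hir} applies to a function $\psi$ with neat analytic singularities as follows. Cover $\overline{X'}$ by finitely many charts on which $\psi=c\log\sum|g_j|^2+\text{smooth}$. If two charts share a pole, their constants $c$ are commensurable, as the Lelong number at that pole shows. Replacing the sums $\sum|g_j|^2$ by powers, we may assume that such constants are equal. The integral closures of the ideals $(g_j)$ then patch to a coherent ideal $\mathcal J$. For the corresponding $\mu$, we have locally $\psi\circ\mu=\sum a_p\log|w_p|^2+\text{smooth}$.
\end{remark}

\section{Two key propositions}\label{s:key}

The first proposition solves $\db$ up to an error when the twisted curvature is only bounded below by $-\delta\tau\omega$. The point is that the size of $\tau$ does not enter the factor $2\delta$ in \eqref{e:cone}.

\begin{prop}\label{p:cone}
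Let $(\Omega,\omega)$ be a K\"ahler manifold of dimension $n$ which admits some complete K\"ahler metric, and let $(E,H)$ be a holomorphic vector bundle with a smooth metric. Let $\tau$ and $A$ be positive smooth functions such that $\tau$, $1/\tau$, $A$ and $|d\tau|_\omega$ are bounded. Suppose that
\begin{equation}\label{e:hyp}
\Theta:=\tau\ii\Theta_H-\ddb\tau-A^{-1}\ii\partial\tau\wedge\db\tau\ \geq\ \ii\,\xi\wedge\bar\xi-\delta\tau\omega
\end{equation}
in the sense of Nakano, for a constant $\delta>0$ and a continuous $(1,0)$-form $\xi$. Let $g=\bar\xi\wedge g_0+g_1$ be a $\db$-closed $E$-valued $(n,1)$-form in $L^2$, with
\[I:=\int_\Omega\Big(|g_0|^2+\frac{|g_1|^2}{\delta\tau}\Big)dV_\omega<+\infty.\]
Then there are $L^2$ forms $u$ and $v$ such that $\db u+v=g$ and
\begin{equation}\label{e:cone}
\int_\Omega\frac1{\tau+A}\Big(|u|^2+\frac{|v|^2}{2\delta}\Big)dV_\omega\leq I.
\end{equation}
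\end{prop}

\begin{proof}
Assume first that $\omega$ is complete. Norms and adjoints refer to $H$, and a subscript $\tau$ indicates the metric $\tau H$. Let $T$ and $T_\xi$ be the exterior products by $\db\tau$ and $\bar\xi$. As $\tau^{\pm1}$ and $|d\tau|$ are bounded, $\db^*$ and $\db^*_\tau$ have the same domain, and $\db^*_\tau=\db^*-\tau^{-1}T^*$. Also
\[\tau\ii\Theta_{\tau H}=\Theta+(\tau^{-1}+A^{-1})\ii\partial\tau\wedge\db\tau.\]
On $(n,q)$-forms we have $[\ii\xi\wedge\bar\xi,\Lambda]=T_\xi T_\xi^*$ and $[\omega,\Lambda]=q$. Hence Lemma \ref{l:BKN} for $\tau H$ gives, for $(n,q)$-forms $\beta\in\Dom\db\cap\Dom\db^*$,
\begin{equation}\label{e:BKN}
\|\db\beta\|_\tau^2+\|\db^*_\tau\beta\|_\tau^2\geq\int_\Omega\Big(|T_\xi^*\beta|^2+(\tau^{-1}+A^{-1})|T^*\beta|^2-q\delta\tau|\beta|^2\Big)dV_\omega.
\end{equation}

Put $\varsigma=\sqrt{2\delta}$ and consider the closed, densely defined operator
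\[\mathcal D:L^2_{n,0}\oplus L^2_{n,1}\to L^2_{n,1}\oplus L^2_{n,2},\qquad\mathcal D(u,v')=(\db u+\varsigma v',\,\db v').\]
It is a bounded perturbation of $\db\oplus\db$. So $\Dom\mathcal D^*=\Dom\db^*\oplus\Dom\db^*$, and
\[\mathcal D^*(\beta,\gamma)=(x_1,x_2),\qquad x_1=\db^*\beta,\quad x_2=\varsigma\beta+\db^*\gamma.\]
The closed subspace $\mathcal K=\{(\beta,\gamma):\db\beta=\varsigma\gamma\}$ contains $(g,0)$ and the range of $\mathcal D$.

Let $(\beta,\gamma)\in\mathcal K\cap\Dom\mathcal D^*$. Then $\db\gamma=0$, $(\beta,\db_\tau^*\gamma)_\tau=\varsigma\|\gamma\|_\tau^2$ and $\|\db\beta\|^2_\tau=\varsigma^2\|\gamma\|^2_\tau$. Expanding the square and using \eqref{e:BKN} with $q=1$ for $\beta$ and $q=2$ for $\gamma$, we obtain
\begin{align*}
&\|x_1-\tau^{-1}T^*\beta\|_\tau^2+\|x_2-\tau^{-1}T^*\gamma\|_\tau^2
=\|\db^*_\tau\beta\|^2_\tau+\|\varsigma\beta+\db^*_\tau\gamma\|^2_\tau\\
&\qquad=\|\db\beta\|^2_\tau+\|\db^*_\tau\beta\|^2_\tau+\|\db^*_\tau\gamma\|^2_\tau+2\delta\big(\|\beta\|^2_\tau+\|\gamma\|^2_\tau\big)\\
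&\qquad\geq\int_\Omega\Big(|T^*_\xi\beta|^2+\delta\tau|\beta|^2+(\tau^{-1}+A^{-1})\big(|T^*\beta|^2+|T^*\gamma|^2\big)\Big)dV_\omega.
\end{align*}
In particular the last integral is finite. Apply the pointwise inequality
\[\tau|x-\tau^{-1}y|^2\leq(\tau+A)|x|^2+(\tau^{-1}+A^{-1})|y|^2\]
to the two terms on the left. The terms containing $T^*$ cancel, and the Cauchy--Schwarz inequality yields
\[|(g,\beta)|^2\leq I\int_\Omega\big(|T_\xi^*\beta|^2+\delta\tau|\beta|^2\big)dV_\omega\leq I\int_\Omega(\tau+A)\,|\mathcal D^*(\beta,\gamma)|^2dV_\omega.\]
The inequality between the outer terms holds on all of $\Dom\mathcal D^*$, because $\mathcal K^\perp$ lies in $\ker\mathcal D^*$ and is orthogonal to $(g,0)$. By the Hahn--Banach theorem there is a pair $(u,v')$ with $\mathcal D(u,v')=(g,0)$ and $\int(|u|^2+|v'|^2)(\tau+A)^{-1}dV_\omega\leq I$. Take $v=\varsigma v'$.

In general, let $\widehat\omega$ be a complete K\"ahler metric and put $\omega_j=\omega+\widehat\omega/j$. The measure $|\cdot|^2dV$ is independent of the metric for $(n,0)$-forms, and it decreases as the metric increases for $(n,1)$-forms. So the hypotheses hold for $\omega_j$, with an integral at most $I$. For $j\geq l$, the resulting solutions $(u_j,v_j)$ satisfy \eqref{e:cone} with $\omega_l$ in place of $\omega$. Take a weak limit of a diagonal subsequence, and then let $l\to\infty$ by monotone convergence.
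\end{proof}

The second proposition extends $f$ smoothly on a resolution. Let $X,\psi,Y,E,f$ be as in Theorem \ref{t:main}. A \emph{model} over an open set $X'\subset X$ is a proper modification $\nu:N\to X'$, with $N$ smooth, together with a simple normal crossing divisor $\Delta\subset N$, such that the following holds. The manifold $N$ is covered by relatively compact coordinate polydiscs $(W;w)$, each mapped into a chart $z$ of $X$ on which $E$ is trivialized, where $\Delta$ is a union of some of the hyperplanes $D_p=\{w_p=0\}$ and
\begin{equation}\label{e:model}
\psi\circ\nu=\sum_pa_p\log|w_p|^2+\psi_W,\qquad\nu^*dz=J\,dw,\qquad J=w^b\cdot(\text{unit}).
\end{equation}
Here $dz=dz_1\wedge\dots\wedge dz_n$, $\psi_W\in C^\infty(\overline W)$, $a_p\geq0$, and $a_p=b_p=0$ if $D_p\not\subset\Delta$. We keep the same letters for the pull-backs of functions, bundles and volume forms. Sections of $K_X\otimes E$ are pulled back as $E$-valued $n$-forms. For an $(n,0)$-form $u$, we write $|u|^2_{h_0}dV$ without specifying a metric on the base.

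On $W$, the measure $e^{-\psi}dV_{X,\omega}$ is a smooth positive multiple of $\prod|w_p|^{2(b_p-a_p)}d\lambda$, where $d\lambda$ is Lebesgue measure. Since $\psi$ is log canonical, $a_p\leq b_p+1$ for all $p$. If $S$ is the union of the components of $\Delta$ with $a_p=b_p+1$, then
\begin{equation}\label{e:YS}
\nu(S)=Y\cap X'.
\end{equation}
Fix an even function $\rho\in C_c^\infty(-1,1)$ with $\rho\geq0$ and $\int\rho=1$.

\begin{prop}\label{p:ext}
Let $\nu:N\to X'$ be a model. Let $\varphi\geq\phi$ be a function on $N$ which is continuous outside its poles, and which on each $W$ equals $\sum_{D_p\subset\Delta}e_p\log|w_p|^2+O(1)$ with $e_p\geq0$. Then there is a smooth $E$-valued $(n,0)$-form $\widetilde f$ on $N$ with the following properties.
\begin{enumerate}
\item[$(a)$] $|\db\widetilde f|^2_{h_0}e^{-\varphi-\psi}$ is locally integrable on $N$, for any smooth metric on $N$.
\item[$(b)$] If $f^*$ is a holomorphic extension of $f$ to an open set $U\subset X'\setminus Y_{\rm sing}$, then $|\widetilde f-\nu^*f^*|^2_{h_0}e^{-\psi}dV$ is locally integrable on $\nu^{-1}(U)$.
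\item[$(c)$] For every compact set $K\subset N$,
\[\varlimsup_{t\to-\infty}\int_K\rho(\psi-t)\,|\widetilde f|^2_{h_0}e^{-\varphi-\psi}dV\leq\|f\|^2.\]
\end{enumerate}
\end{prop}

We need an elementary limit. Below, $w'$ denotes the coordinates other than $w_p$.

\begin{lem}\label{l:limit}
Let $a_p>0$, and let $s_q<1$ for $q\neq p$. Let $\kappa$ be a bounded measurable function with compact support in $W$ which is continuous at almost every point of $D_p$. Then
\[\lim_{t\to-\infty}\int_W\frac{\rho(\psi-t)\,\kappa\,d\lambda(w)}{|w_p|^2\prod_{q\neq p}|w_q|^{2s_q}}=\frac\pi{a_p}\int_{D_p}\frac{\kappa\,d\lambda(w')}{\prod_{q\neq p}|w_q|^{2s_q}}.\]
The same holds with $\rho$ replaced by the indicator function of $(0,1)$.
\end{lem}

\begin{proof}
Fix $w'$ with nonzero coordinates, and substitute $w_p=e^{t/2a_p}y$ in the inner integral $\int\rho(\psi-t)\,\kappa\,|w_p|^{-2}d\lambda(w_p)$. Then
\[\psi-t=a_p\log|y|^2+C(w')+\psi_W(e^{t/2a_p}y,w').\]
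So the integrand vanishes outside an annulus which is independent of $t$, and whose mass for $|y|^{-2}d\lambda(y)$ is bounded independently of $w'$. The inner integral is therefore uniformly bounded. For almost every $w'$ it tends to
\[\kappa(0,w')\int_{\mathbb C}\rho\big(a_p\log|y|^2+\text{const}\big)\frac{d\lambda(y)}{|y|^2}=\frac\pi{a_p}\kappa(0,w').\]
Dominated convergence in $w'$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ext}]
\textbf{Step 1: the norm of $f$ on $S$.}
On each component $D_p$ of $S\setminus\Delta_{\rm sing}$, define
\[dV_S=\frac\pi{a_p}\bigg[\,|w_p|^2\,\frac{e^{-\psi}dV_{X,\omega}}{d\lambda(w)}\bigg]_{w_p=0}d\lambda(w').\]
By Lemma \ref{l:limit}, and because $e^{-\psi}dV_{X,\omega}$ is locally integrable off $S$,
\[\lim_{t\to-\infty}\int_{\{t<\psi<t+1\}}\kappa\,e^{-\psi}dV_{X,\omega}=\int_S\kappa\,dV_S\qquad\text{for }\kappa\in C_c(N\setminus\Delta_{\rm sing}).\]
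In particular $dV_S$ does not depend on the coordinates. Let $g$ and $\widetilde g$ be as in Definition \ref{d:measure}, and take for $\kappa$ the product of $\widetilde g\circ\nu$ with a cut-off function increasing to $1$. This gives
\[\int_{S\cap\nu^{-1}(Y^0)}g\circ\nu\,dV_S\leq\int_{Y^0}g\,dV_{X,\omega}[\psi].\]
The function $|f|^2_{\omega,h}$ is lower semicontinuous on $Y^0$, so it is an increasing limit of such $g$. Since $\varphi\geq\phi$, we get
\begin{equation}\label{e:normS}
\int_{S\cap\nu^{-1}(Y^0)}|f|^2_{\omega,h_0}e^{-\varphi}\,dV_S\leq\|f\|^2.
\end{equation}

\textbf{Step 2: local holomorphic extensions.}
Call a component of $S$ \emph{active} if it contains a point of $\nu^{-1}(Y^0)$ at which $f\circ\nu\neq0$. Such a component lies in $\nu^{-1}(Y^0)$ apart from a nowhere dense analytic subset, and \eqref{e:normS} shows that $e_p=0$ along it.

In a chart $W$, let $\mathcal A$ be the set of indices of the active components. Put $c_q=a_q+e_q$, with integer part $\lfloor c_q\rfloor$ and fractional part $\{c_q\}$. For $p\in\mathcal A$ we have $c_p=b_p+1$. Write $f=f^\flat dz$ and set
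\[r_p=(f^\flat\circ\nu)\cdot\frac{w_pJ}{w^{\lfloor c\rfloor}}\bigg|_{w_p=0}\qquad(p\in\mathcal A).\]
This vector-valued function is holomorphic on $D_p$ outside a nowhere dense analytic set. By \eqref{e:normS}, $|r_p|^2\prod_{q\neq p}|w_q|^{-2\{c_q\}}$ is locally integrable on $D_p$. So $r_p\in L^2_{\rm loc}$, and it extends holomorphically to $D_p$. Regard it as a function on $W$ independent of $w_p$, and define the holomorphic form
\begin{equation}\label{e:fW}
f_W=w^{\lfloor c\rfloor}\sum_{p\in\mathcal A}\frac{r_p}{w_p}\,dw.
\end{equation}
For any $f^*$ as in $(b)$, the orders of vanishing of the coefficient of $dw$ satisfy
\begin{equation}\label{e:ord}
\operatorname{ord}_{D_q}f_W\geq\lfloor c_q\rfloor\quad(q\notin\mathcal A),\qquad
\operatorname{ord}_{D_p}(f_W-\nu^*f^*)\geq c_p\quad(p\in\mathcal A).
\end{equation}
The first inequality is clear. For the second, the terms of \eqref{e:fW} other than the $p$-th are divisible by $w_p^{c_p}$. The $p$-th term and $\nu^*f^*$ are both divisible by $w_p^{c_p-1}$, and the quotients agree on $D_p$.

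\textbf{Step 3: gluing.}
Take a locally finite cover by charts $W_i$ and a partition of unity $\kappa_i\in C_c^\infty(W_i)$. Put $\widetilde f=\sum_i\kappa_if_{W_i}$.

By \eqref{e:ord}, $f_{W_i}-f_{W_j}$ vanishes to order at least $\lfloor c_q\rfloor$ along every $D_q$. Hence $|f_{W_i}-f_{W_j}|^2e^{-\varphi-\psi}$ is locally $O(\prod|w_q|^{-2\{c_q\}})$, which is integrable. Since $\db\widetilde f=\sum_i\db\kappa_i\wedge(f_{W_i}-f_{W_j})$ on $W_j$, this proves $(a)$.

For $(b)$ it suffices, in the same way, to show that $f_W-\nu^*f^*$ vanishes to order at least $\lfloor a_q\rfloor$ along every $D_q$ over $U$. If $q\in\mathcal A$, this is in \eqref{e:ord}. If $q\notin\mathcal A$, then $f_W$ vanishes to that order, and so does $\nu^*f^*$. Indeed, $\nu^*f^*$ has order at least $b_q$, which is enough unless $a_q=b_q+1$. In that case $D_q$ is an inactive component of $S$, so $f^*\circ\nu=0$ on it and the order is at least $b_q+1$.

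For $(c)$, convexity gives $|\widetilde f|^2\leq\sum_i\kappa_i|f_{W_i}|^2$, and only finitely many $\kappa_i$ are nonzero on $K$. By \eqref{e:fW},
\[\kappa_i|f_{W_i}|^2_{h_0}e^{-\varphi-\psi}dV=\sum_{p,p'\in\mathcal A}\frac{\kappa_{pp'}}{w_p\overline{w_{p'}}}\prod_{q\notin\mathcal A}|w_q|^{-2\{c_q\}}\,d\lambda,\]
where each $\kappa_{pp'}$ is bounded, compactly supported, and continuous off the poles of $\varphi$. The terms with $p\neq p'$ are integrable, so their integrals against $\rho(\psi-t)$ tend to $0$. By Lemma \ref{l:limit} and the definitions of $r_p$ and $dV_S$, the term with $p=p'$ contributes $\int_{D_p}\kappa_i|f|^2_{\omega,h_0}e^{-\varphi}dV_S$ in the limit. Summing over $p$ and $i$ and using \eqref{e:normS}, we get $(c)$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Let $P$ be a smooth plurisubharmonic exhaustion of $X$. Put $X_k=\{P<k\}$, $\Sigma=\{\psi=-\infty\}$ and $C_0=\alpha_1/R(\alpha_0)+C_R$. The weight $e^{-\phi}/(e^\psi R(\psi))$ is locally bounded below by a positive constant. By Montel's theorem and Fatou's lemma, it is therefore enough to find, for given $k$ and $\varepsilon\in(0,1)$, a holomorphic section $F$ on $X_k$ such that $F=f$ on $Y^0\cap X_k$ and
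\begin{equation}\label{e:goal}
\int_{X_k}\frac{|F|^2_{\omega,h}}{e^\psi R(\psi)}\,dV_{X,\omega}\leq(C_0+\varepsilon)\|f\|^2.
\end{equation}
We fix $k$ and $\varepsilon$, and treat line bundles and vector bundles together.

\medskip
\textbf{Step 1: the auxiliary functions.}

We first replace $R$ by a smaller function of at most quadratic growth at $-\infty$. Let $t_0>1/\varepsilon$ be so large that $\alpha>-t_0$ on $X_{k+3}$. Take a smooth function $0\leq\vartheta\leq1$ which equals $0$ on $[-t_0,+\infty)$ and $1$ on $(-\infty,-t_0-1]$. Define
\[\frac1{R_1(t)}=\frac1{R(t)}+\frac{\vartheta(t)}{t^2},\qquad G(t)=\frac{\alpha_1}{R(\alpha_0)}+\int_t^{\alpha_0}\frac{ds}{R_1(s)},\]
\[Q(t)=\frac{\alpha_1^2}{R(\alpha_0)}+\int_t^{\alpha_0}G(s)\,ds,\qquad\chi=\frac QG.\]
Then $R_1\leq R$, $R_1(t)\leq t^2$ near $-\infty$, $G\leq C_0+\varepsilon$, and $\chi(t)\to+\infty$ as $t\to-\infty$.

For $t\geq-t_0$ nothing has changed, so $\chi=\widetilde\chi$ and $Q<R_1G^2$ there. For $t<-t_0$ we have $G\geq1/C$ and $Q\leq C|t|$, with $C$ independent of the large number $t_0$. Since $R$ is decreasing near $-\infty$, we also have
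\[\frac{|t|}{R_1(t)}\leq2\int_{-\infty}^{t/2}\frac{ds}{R(s)}+\frac1{|t|},\]
and the right side tends to $0$ as $t\to-\infty$. Thus $Q<R_1G^2$ on all of $(-\infty,\alpha_0)$ if $t_0$ is large enough, and we fix such a $t_0$.

Put $\zeta=-\log G$ and $\eta=R_1G-\chi$. Then $\eta>0$, $\zeta'=1/(R_1G)$ and
\[\chi'=-1+\frac Q{R_1G^2}=-1+\chi\zeta'=-\eta\zeta'<0.\]
Differentiating $\chi\zeta'-\chi'=1$ gives the second of the identities
\begin{equation}\label{e:ode}
\chi\zeta'-\chi'=1,\qquad\chi\zeta''-\chi''=-\chi'\zeta'=\frac{(\chi')^2}\eta,\qquad\frac{G}{\chi+\eta}=\frac1{R_1}.
\end{equation}

\medskip
\textbf{Step 2: approximation of the metric and smooth extension of $f$.}

By Theorem \ref{t:Hir} and Remark \ref{r:neat}, there is a model $\mu:M\to X_{k+3}$ with divisor $D=\mu^{-1}(\Sigma)$, biholomorphic over the complement of $\Sigma$. Let $\varpi$ be a K\"ahler metric on $M$, and let $M_j=\mu^{-1}(X_j)$. By \eqref{e:model}, the form $\ddb\psi$ on $M\setminus D$ extends to a smooth form $\Psi$ on $M$. The function $1/\chi(\psi)$, extended by $0$ on $D$, is continuous. Hence
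\[\Gamma=\ii\Theta_{h_0}+\Big(1+\frac1{\chi(\psi)}\Big)\Psi\]
is continuous on $M$.

As $\chi$ is decreasing, $(iii)$ gives $0\leq1/\chi(\psi)\leq1/\chi(\alpha)=1/\widetilde\chi(\alpha)$. So a convex combination of $(i)$ and $(ii)$ shows that $\Gamma+\ddb\phi\geq0$ on $M\setminus D$. This inequality holds on $M$, since $\phi$ is quasi-psh and the part of $\ddb\phi$ carried by $D$ is therefore positive. Theorem \ref{t:approx} provides $\phi_m$, $\mathcal J_m$ and $Z_m$ on $M_{k+2}$, with
\begin{equation}\label{e:loss}
\Gamma+\ddb\phi_m\geq-\delta_m\varpi.
\end{equation}
In the vector bundle case we simply take $\phi_m=0$, $\mathcal J_m=\mathcal O$ and $\delta_m=1/m$.

Fix $m$. Apply Theorem \ref{t:Hir} to the product of $\mathcal J_m$ and the ideal of $D$, obtaining $\mu_m:N_m\to M_{k+1}$. Then $\mu\circ\mu_m$ is a model with divisor $\mu_m^{-1}(D\cup Z_m)$, and $\varphi=\phi_m\circ\mu_m$ satisfies the hypotheses of Proposition \ref{p:ext}. Let $\widetilde f_m$ be the form given by that proposition.

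We shall work on $\Omega_m=M_k\setminus(D\cup Z_m)$, which we also view as a relatively compact subset of $N_m$. It has a complete K\"ahler metric by Lemma \ref{l:complete}. Let $\omega_m$ be the sum of $\mu_m^*\varpi$ and a small positive multiple of a K\"ahler metric of $N_m$. Since $\psi^2$ is locally integrable on $M$ and on $N_m$, the multiple can be chosen so small that
\begin{equation}\label{e:omega}
\int_{\Omega_m}(1+\psi^2)\,\omega_m\wedge\varpi^{n-1}\leq C.
\end{equation}
From now on, $C$ denotes constants independent of $m$. Note that $\omega_m\geq\varpi$ on $\Omega_m$.

\medskip
\textbf{Step 3: solving $\db$ up to an error.}

Let $\ell(s)=\int\max(s-r,0)\rho(r)\,dr$. Then $\ell''=\rho$ and $0\leq\ell'\leq1$; moreover $\ell(s)=0$ for $s\leq-1$ and $\ell(s)=s$ for $s\geq1$. For $t<-t_0-1$, define the smooth functions
\[\sigma=t+\ell(\psi-t),\qquad\theta=1-\ell'(\psi-t)\]
on $M$. Where $\psi\geq t+1$, we have $\sigma=\psi$ and $\theta=0$. Elsewhere $\max(\psi,t)\leq\sigma\leq t+1$. On $\Omega_m$, set
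\[H=h_0\,e^{-\phi_m-\psi-\zeta(\sigma)},\qquad\tau=\chi(\sigma),\qquad A=\eta(\sigma).\]
The functions $\tau$ and $A$ are smooth and positive on all of $M$, so they satisfy the boundedness assumptions of Proposition \ref{p:cone}. By the first two identities in \eqref{e:ode}, the form $\Theta$ of \eqref{e:hyp} equals
\begin{align*}
\Theta&=\tau\big(\ii\Theta_{h_0}+\ddb\phi_m+\Psi\big)+\ddb\sigma\\
&=\tau\Big[\Gamma+\ddb\phi_m+\Big(\frac{\ell'(\psi-t)}{\chi(\sigma)}-\frac1{\chi(\psi)}\Big)\Psi\Big]+\rho(\psi-t)\ii\partial\psi\wedge\db\psi.
\end{align*}
The coefficient of $\Psi$ in the bracket vanishes where $\psi\geq t+1$. Elsewhere it is a difference of two numbers in $[0,1/\chi(t+1)]$, so it tends to $0$ uniformly as $t\to-\infty$. By \eqref{e:loss}, for all sufficiently negative $t$,
\[\Theta\geq\ii\,\xi\wedge\bar\xi-2\delta_m\tau\omega_m,\qquad\text{where }\xi=\rho(\psi-t)^{1/2}\partial\psi.\]

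We apply Proposition \ref{p:cone} on $(\Omega_m,\omega_m)$, with $\delta=2\delta_m$, to
\[g=\db(\theta\widetilde f_m)=\bar\xi\wedge\big(-\rho(\psi-t)^{1/2}\widetilde f_m\big)+\theta\,\db\widetilde f_m.\]
We have $e^{-\zeta}=G\leq C_0+\varepsilon$, and $\tau\geq\chi(t+1)$ on the support of $\theta$. Therefore
\begin{align*}
\frac I{C_0+\varepsilon}\leq{}&\int_{\Omega_m}\rho(\psi-t)|\widetilde f_m|^2_{h_0}e^{-\phi_m-\psi}dV\\
&+\frac1{2\delta_m\chi(t+1)}\int_{\Omega_m}|\db\widetilde f_m|^2_{\omega_m,h_0}e^{-\phi_m-\psi}dV_{\omega_m}.
\end{align*}
Let $t\to-\infty$, with $m$ still fixed. By Proposition \ref{p:ext}$(c)$, the first term has upper limit at most $\|f\|^2$. By Proposition \ref{p:ext}$(a)$, the second tends to $0$. So we can choose $t=t_m\leq-m$ with $I\leq(C_0+\varepsilon)\|f\|^2+1/m$. The form $g$ is in $L^2$, because $I$ is finite and $\xi$ is bounded.

Write $\sigma_m$ and $\theta_m$ for the corresponding functions. Proposition \ref{p:cone} and the last identity in \eqref{e:ode} give $u_m$ and $v_m$ such that
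\[F_m:=\theta_m\widetilde f_m-u_m\quad\text{satisfies}\quad\db F_m=v_m\ \text{ on }\Omega_m,\]
and
\begin{equation}\label{e:est}
\int_{\Omega_m}\Big(|u_m|^2_{\omega_m,h_0}+\frac{|v_m|^2_{\omega_m,h_0}}{4\delta_m}\Big)\frac{e^{-\phi_m}\,dV_{\omega_m}}{e^\psi R_1(\sigma_m)}\leq(C_0+\varepsilon)\|f\|^2+\frac1m.
\end{equation}

Next we estimate the error in the fixed metric $\varpi$. Diagonalizing $\omega_m$ with respect to $\varpi$ shows that
\[|v_m|^2_{\varpi,h_0}dV_\varpi\leq(\operatorname{tr}_\varpi\omega_m)\,|v_m|^2_{\omega_m,h_0}dV_{\omega_m}.\]
Moreover $\phi_m\leq C$ and $R_1(\sigma_m)\leq C(1+\psi^2)$ on $M_k$. The Cauchy--Schwarz inequality, \eqref{e:est} and \eqref{e:omega} now give
\begin{equation}\label{e:L1}
\Big(\int_{M_k}e^{-\psi/2}|v_m|_{\varpi,h_0}dV_\varpi\Big)^2\leq C\delta_m\int_{\Omega_m}(1+\psi^2)\,\omega_m\wedge\varpi^{n-1}\longrightarrow0.
\end{equation}

\medskip
\textbf{Step 4: passage to the limit.}

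The form $F_m$ is in $L^2(M_k)$, by \eqref{e:est} and because $\widetilde f_m$ is smooth on $N_m$. By \eqref{e:L1} and Lemma \ref{l:remove}, $\db F_m=v_m$ on $M_k$, and $v_m\to0$ in $L^1(M_k)$.

On a compact set $K\subset M_k\setminus D$, we have $F_m=-u_m$ and $\sigma_m=\psi$ for large $m$. By \eqref{e:est}, a subsequence of $(F_m)$ thus converges weakly in $L^2_{\rm loc}(M_k\setminus D)$. Its limit $F$ is holomorphic. Weak lower semicontinuity and $R_1\leq R$ give, for every $l$,
\[\int_K\frac{|F|^2_{h_0}\,\inf_{m\geq l}e^{-\phi_m}}{e^\psi R(\psi)}\,dV\leq(C_0+\varepsilon)\|f\|^2.\]
Let $l\to\infty$ and let $K$ exhaust $M_k\setminus D=X_k\setminus\Sigma$. We obtain \eqref{e:goal}. In particular $F$ is locally $L^2$ near $\Sigma$, so it extends holomorphically to $X_k$.

\medskip
\textbf{Step 5: the limit restricts to $f$.}

Let $S\subset D$ be the divisor of \eqref{e:YS} for the model $M$. Take $x\in S\setminus D_{\rm sing}$ with $y=\mu(x)\in Y^0\cap X_k$. By \eqref{e:YS}, such points $y$ are dense in $Y^0\cap X_k$. It therefore suffices to prove that $F(y)=f(y)$.

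Let $f^*$ be a holomorphic extension of $f$ to a small chart $z$ around $y$, on which $E$ is trivialized. Choose a polydisc $W=W_1\times W'\Subset M_k$ centered at $x$, mapped into this chart, with $D\cap W=\{w_1=0\}$. Define the vector-valued functions
\[V_m=\frac{F_m-\mu^*f^*}{w_1\,\mu^*dz},\qquad\Phi=\frac{\mu^*(F-f^*)}{\mu^*dz}.\]
The function $\Phi$ is holomorphic on $W$, and $V_m\to\Phi/w_1$ weakly in $L^2_{\rm loc}(W\setminus D)$ along the subsequence.

Since $a_1=b_1+1$, the norm $|w_1\mu^*dz|^2_\varpi$ is comparable to $e^\psi$ on $W$. In the decomposition
\[F_m-\mu^*f^*=\theta_m(\widetilde f_m-\mu^*f^*)-(1-\theta_m)\mu^*f^*-u_m,\]
each term is locally square integrable on $W$ with weight $e^{-\psi}$. For the first this is Proposition \ref{p:ext}$(b)$. The second vanishes near $D$. For the third it follows from \eqref{e:est}, as $R_1(\sigma_m)$ is bounded for fixed $m$. Hence $V_m\in L^2_{\rm loc}(W)$.

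Off $D$, the norm of $\db V_m$ is at most $Ce^{-\psi/2}|v_m|_{\varpi,h_0}$. By \eqref{e:L1} and Lemma \ref{l:remove}, the distribution $\db V_m$ is thus in $L^1(W)$, and it tends to $0$ there.

Take $\kappa_1\in C_c^\infty(W_1)$ equal to $1$ near $0$, and any $\kappa'\in C_c^\infty(W')$. The support of $\kappa'\,\partial\kappa_1/\partial\bar w_1$ is a compact subset of $W\setminus D$. Cauchy's formula in $w_1$, weak convergence and an integration by parts give
\begin{align*}
\pi\int_{W'}\kappa'\,\Phi(0,w')\,d\lambda(w')&=-\int_W\kappa'\frac{\partial\kappa_1}{\partial\bar w_1}\frac\Phi{w_1}\,d\lambda
=-\lim_m\int_W\kappa'\frac{\partial\kappa_1}{\partial\bar w_1}V_m\,d\lambda\\
&=\lim_m\int_W\kappa'\kappa_1\frac{\partial V_m}{\partial\bar w_1}\,d\lambda=0.
\end{align*}
So $\Phi(0,\cdot)=0$, and in particular $F(y)=f^*(y)=f(y)$. This completes the proof of Theorem \ref{t:main}.\qed

\end{document}
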